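# Separating diamond surface noise mechanisms with proven error bounds in an ultrahigh vacuum nitrogen-vacancy microscope

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the ultrahigh vacuum (UHV) cluster tool of Yuan *et al.* from correlating surface conditions with nitrogen–vacancy (NV) spin lifetimes to separating the mechanisms behind those lifetimes. For any classical Markovian surface obeying detailed balance, we derive sharp upper bounds on two dephasing channels from relaxation rates the instrument already measures. We then give pulse sequences that isolate surface-spin and electric decoherence, even when the noise is non-Gaussian and the channels are correlated. With the published rates and ideal control, the mean systematic error in the spin-channel coherence is at most 0.006, whereas the current method can err by 0.41. The magnetic field of hopping charges, recently proposed as a leading noise source in UHV, falls short by a factor of about 900. The work is theoretical and uses only published measurements.

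## I. INTRODUCTION

The sensitivity of a shallow nitrogen–vacancy (NV) center is usually limited by noise from the nearby diamond surface.[1,2] Three mechanisms compete: the magnetic field of surface spins, the electric field of surface charges and dipoles, and the Biot–Savart field of charges in motion.[3–5] Each calls for a different surface treatment, so it matters which one dominates.

Yuan *et al.* built an ultrahigh vacuum (UHV) cluster tool in which a diamond surface is prepared, analyzed, and probed with single NV centers.[6] They demonstrated relaxation and coherence measurements and left the identification of noise sources to later work. A subsequent study with this instrument found that removing adsorbates shortens the coherence time $T_2$ about fourfold.[7] It separated electric from magnetic noise by subtracting single-quantum (SQ) and double-quantum (DQ) echo rates, building on Refs. 3, 5, and 8. Both extracted rates scaled roughly as the inverse square of the depth, which was taken to favor point charges for the electric noise and moving charges for the magnetic noise. The subtraction is exact for white Gaussian noise. However, the measured spectra are close to $1/f$, and the subtraction has no error bound in that regime.

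Here we obtain a separation with error bounds that require no assumed spectral shape, depth law, or Gaussian statistics. Two ingredients are known. First, detailed balance makes the spectrum of a state variable a mixture of Lorentzians and makes hopping conductivity increase with frequency.[9,10] Second, driving both NV transitions can reject magnetic noise, as in thermal echoes[11,12] and dressed-state electrometry.[13] Our contribution is to derive sharp inequalities between NV relaxation and echo dephasing, and to use them to bound the leakage between channels in a two-transition measurement.

We first specify the surface model and the pulse sequences. We then state the bounds, evaluate them with the data of Ref. 6, and compare them with the analysis of Ref. 7. Complete derivations are in the appendices.

## II. MEASUREMENT DESIGN

### A. Overview

For each surface preparation, one measures the SQ and DQ relaxation times at low field and three echo signals at high field. One echo selects magnetic noise, one selects electric noise, and the third is a reference. Both NV transitions must be driven, which has already been done in this instrument.[6,7]

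### B. Physical model

#### 1. Surface dynamics

Let $x$ denote the joint configuration of all surface charges, spins, and adsorbates. We assume that $x$ follows a stationary finite-state Markov process, unaffected by the NV spin, whose rates obey detailed balance:

$$
P(x)k(x,x')=P(x')k(x',x). \tag{1}
$$

The number of states, the interactions, the disorder, and the surface geometry are arbitrary.

The electric field $\mathbf E(x)$ and the magnetic field $\mathbf B_M(x)$ of the surface moments are functions of the configuration. Charge motion produces a third field, $\mathbf B_J$. Each jump contributes an impulse $\int\mathbf B_J\,ds=\mathbf a(x,x')$. The reverse jump carries the opposite current, so

$$
\mathbf a(x',x)=-\mathbf a(x,x'). \tag{2}
$$

We take the spectra of $\mathbf E$ and $\mathbf B_J$ to be the same at both bias fields. The electron Zeeman energy at 420 G is only $2\times10^{-4}k_BT$ at room temperature.

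#### 2. Relaxation

Relaxation is treated with the golden rule. Independent processes, such as phonon scattering, add nonnegative rates. The mean $0\leftrightarrow\pm1$ rate $\Omega$ and the $+1\leftrightarrow-1$ rate $\gamma$ follow from[4]

$$
1/T_{1,\mathrm{SQ}}=3\Omega,\qquad 1/T_{1,\mathrm{DQ}}=\Omega+2\gamma. \tag{3}
$$

We write $\omega_{\mathrm{SQ}}$ and $\omega_{\mathrm{DQ}}$ for the lower SQ and the DQ angular frequencies in these measurements.

#### 3. Averages

Angle brackets denote an average over surface histories for one NV center. An overbar denotes an average over centers, with equal weight on the four NV axes, the two polarities, and the two signs of the axial bias field. The surface statistics are assumed independent of these choices. One axis and one bias sign suffice on a (100) face with statistical fourfold and mirror symmetry.

### C. Pulse sequences

At high axial field, dephasing is governed by

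$$
H/\hbar=bS_z+eS_z^2,\qquad b=\gamma_e\,\mathbf n\cdot(\mathbf B_M+\mathbf B_J),\qquad e=2\pi d_\parallel\,\mathbf n\cdot\mathbf E .
$$

Here $\mathbf n$ is the NV axis, $\gamma_e$ is the gyromagnetic ratio, and $d_\parallel$ is the axial Stark coefficient. A coherence between the ordered levels $(i,j)$ gains phase at the rate $ub+ve$, where $u=i-j$ and $v=i^2-j^2$:

| $(i,j)$ | $(+1,0)$ | $(0,+1)$ | $(0,-1)$ | $(-1,0)$ |
|---|---|---|---|---|
| $(u,v)$ | $(1,1)$ | $(-1,-1)$ | $(1,-1)$ | $(-1,1)$ |

Let $\pi_\pm$ exchange the levels $0$ and $\pm1$. Starting from $(+1,0)$, the pulse $\pi_+$ reverses both signs, $\pi_-$ followed by $\pi_+$ reverses only $v$, and $\pi_+\pi_-\pi_+$ reverses only $u$. The other starting pairs are analogous. The magnetic and electric filters $u(s)$ and $v(s)$ can therefore be chosen independently.

An *$N$-switch filter* of duration $t$ equals $\pm1$ on $[0,t]$, vanishes elsewhere, and changes sign at $(l-\tfrac12)t/N$ for $l=1,\dots,N$. The Hahn echo has $N=1$ and XY8 has $N=8$. We represent the finite switching time by convolving the filter with a centered unit-area box of width $t_p\ge2/\omega_{\mathrm{SQ}}\approx0.1$ ns. Control is otherwise ideal, and the amplitude lost to population relaxation is divided out.

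The three phases are

$$
\phi_{M,J}[u]=\gamma_e\int u\,\mathbf n\cdot\mathbf B_{M,J}\,ds,\qquad
\phi_E[v]=2\pi d_\parallel\int v\,\mathbf n\cdot\mathbf E\,ds .
$$

For each channel $X$, define $C_X=\langle\cos\phi_X\rangle$ and $\chi_X=\tfrac12\langle\phi_X^2\rangle$. Thus $C_X$ is the echo signal that channel would produce alone. For any phase distribution,

$$
0\le1-C_X\le\chi_X. \tag{4}
$$

Averaging the in-phase signals of the sequences $(u,v)$ and $(u,-v)$ gives the observable

$$
W[u,v]=\big\langle\cos(\phi_M[u]+\phi_J[u])\,\cos\phi_E[v]\big\rangle. \tag{5}
$$

## III. RESULTS

### A. Bounds on dephasing from relaxation

**Result 1.** *Under the assumptions of Sec. II, every $N$-switch filter of duration $t$ satisfies*

$$
\overline{\chi_J}\le\epsilon_J\equiv\tfrac12\,\overline\Omega\,t, \tag{6}
$$

$$
\overline{\chi_E}\le\epsilon_E(N)\equiv\frac14\Big(\frac{d_\parallel}{d_\perp}\Big)^2\,\overline\gamma\,t\,
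\max\Big\{1,\frac{\omega_{\mathrm{DQ}}^2t^2}{12N^2}\Big\}, \tag{7}
$$

*where $d_\perp$ is the transverse Stark coefficient. Neither constant can be reduced within this class of models.*

The proof is in Appendices A and B. Current noise cannot be larger at echo frequencies than at the gigahertz frequency probed by $T_1$. Electric noise can grow toward low frequencies, but no faster than the inverse square of the frequency.

For an NV center 17.7 nm deep, Ref. 6 reports $T_{1,\mathrm{SQ}}=5.16\pm1.00$ ms and $T_{1,\mathrm{DQ}}=2.81\pm0.75$ ms at 18 G, and a Hahn echo $T_2=21.52\ \mu$s. Equation (3) gives $\Omega=65\pm13\ \mathrm s^{-1}$ and $\gamma=146\pm48\ \mathrm s^{-1}$.

We use these values as estimates of $\overline\Omega$ and $\overline\gamma$. This is supported by Ref. 7, where the centers measured in UHV relax at close to the bulk rates, with $\gamma$ near $140\ \mathrm s^{-1}$. Taking $\omega_{\mathrm{DQ}}=6.34\times10^8\ \mathrm s^{-1}$ and $d_\parallel/d_\perp=0.35/17$,[14] we obtain

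$$
\epsilon_J=3.2\times10^{-5}\,\frac{t}{\mu\mathrm s},\qquad
\epsilon_E(N)=\frac{5.2\times10^{-4}}{N^2}\Big(\frac{t}{\mu\mathrm s}\Big)^3 \tag{8}
$$

for $t/N>6$ ns. The measurement uncertainties in these two coefficients are about 20% and 50%.

At $t=T_2$, Eq. (8) gives $\epsilon_J=7\times10^{-4}$. The electric bound is uninformative for a Hahn echo, but falls to $5\times10^{-3}$ for $N=32$.

### B. Separation of spin and electric noise

Let $y$ be the filter whose decoherence is to be analyzed, such as the Hahn echo. Let $z$ be a faster $N$-switch filter of the same duration.

**Result 2.** *Under the assumptions of Sec. II, with arbitrary correlations between channels,*

$$
\overline{\big|W[y,z]-C_M[y]\big|}\le\epsilon_J+\epsilon_E(N), \tag{9}
$$

$$
\overline{\big|W[z,y]-C_E[y]\big|}\le1-\overline{W[z,z]}+\epsilon_E(N). \tag{10}
$$

*If $\mathbf B_M$ is also independent of $(\mathbf E,\mathbf B_J)$, then*

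$$
\overline{\big|W[z,y]-W[z,z]\,C_E[y]\big|}\le2\epsilon_J+\epsilon_E(N). \tag{11}
$$

The proof is in Appendix C. The signal $W[y,z]$ measures the spin channel, and $W[z,y]$ measures the electric channel. Every surface-dependent quantity on the right-hand sides is measured in the same experiment. By Markov's inequality, a bound $\epsilon$ on the mean error also means that at most a fraction $\epsilon/\delta$ of individual centers have an error above $\delta$.

For $t=21.52\ \mu$s and $N=32$, the bounds in Eqs. (9) and (11) are 0.0057 and 0.0064. Equation (10) needs no independence assumption and is useful when the fast reference sequence preserves most of the coherence.

These figures exclude photon shot noise and pulse errors. The switch spacing in this example is 670 ns, while a composite switch built from the 35 ns pulses of Ref. 6 would take 70–105 ns. An experiment would therefore need a separate calibration of finite-pulse effects.

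### C. Magnetic noise from moving charges

**Result 3.** *Under the assumptions of Sec. II, deleting $\mathbf B_J$ changes an ordinary SQ echo signal by at most $\epsilon_J$, and a DQ echo signal by at most $4\epsilon_J$, in mean absolute value.*

This holds even when the same hopping events generate all three fields (Appendix C). Over the Hahn echo time of Ref. 6, the two limits are $7\times10^{-4}$ and $3\times10^{-3}$. The observed SQ loss at that time is 0.63.

Equivalently, charge motion alone cannot bring the mean SQ signal down to $\exp(-1)$ before

$$
t=\frac{2\,[1-\exp(-1)]}{\overline\Omega}\approx3.8\,T_{1,\mathrm{SQ}}\approx20\ \mathrm{ms}. \tag{12}
$$

This is about 900 times the measured $T_2$. Within the model, the Biot–Savart field of mobile charges cannot be the dominant magnetic noise suggested in Ref. 7.

Allowing the carriers to have inertia does not close this gap. Suppose their field correlation is a positive mixture of exponentials with decay times no longer than $\tau_v$. Each Lorentzian then obeys $S(\nu)\le(1+\omega^2\tau_v^2)S(\omega)$ for all $\nu$. Equation (6) is weakened by at most this factor, evaluated at the upper SQ frequency. A factor of 900 requires $\tau_v\ge1.6$ ns. For the free-electron mass, this implies a mobility near $3\times10^6\ \mathrm{cm^2/(V\,s)}$, compared with 4500 in high-purity bulk diamond at room temperature.[15]

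Sustained currents that violate detailed balance are outside the proof, but their required size can be estimated. An elementary charge $q$ passing along a straight line at distance $d=17.7$ nm imparts at most $\gamma_e\mu_0q/(2\pi d)=3\times10^{-7}$ rad. Dephasing would require an unrefocused flow of millions of charges per echo.

A hopping electron also carries a spin.[16] Its dipolar field belongs to $\mathbf B_M$ and is not restricted by Result 3. Surface charging in UHV could therefore still increase the magnetic noise by changing the number or dynamics of unpaired spins.

### D. Comparison with SQ–DQ subtraction

Reference 7 assigns the magnetic and electric rates

$$
\Gamma_B=\frac1{4T_{2,\mathrm{DQ}}},\qquad \Gamma_E=\frac1{T_{2,\mathrm{SQ}}}-\Gamma_B. \tag{13}
$$

We test this rule on two surfaces that have no electric noise and no charge motion, in the short-pulse limit.

The first has one slow, strongly coupled spin that flips at rate $\kappa$, a standard non-Gaussian example.[17] Histories without a flip refocus exactly. Given one or more flips, the filtered time integral of the spin is piecewise linear in the flip times with nonzero gradient, so it has a probability density. The contribution of these histories vanishes at strong coupling by the Riemann–Lebesgue lemma. Both echoes therefore approach $\exp(-\kappa t)$.

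At $t=1/\kappa$, Eq. (13) reports a magnetic coherence of $\exp(-1/4)$ instead of $\exp(-1)$, an error of 0.41. The general Gaussian relation[18] $C_M=C_{\mathrm{DQ}}^{1/4}$ makes the same error. For the parameters above, Eq. (9) thus lowers the worst-case systematic error by a factor of about 70 or more.

The second surface is a dense sheet of independent spins in the Gaussian limit. A spectral weight $\lambda^{-\alpha}d\lambda$ over a wide range of relaxation rates $\lambda$, with $0<\alpha<2$, gives $S(\nu)\propto d^{-4}|\nu|^{-\alpha}$ at depth $d$. Rescaling frequency in the filter integral gives

$$
C_{\mathrm{SQ}}=\exp\!\big(-c_N\,d^{-4}\,t^{1+\alpha}\big),\qquad C_{\mathrm{DQ}}=C_{\mathrm{SQ}}^4,
$$

with $c_N\propto N^{-\alpha}$ at large $N$.[19] Set $p=4/(1+\alpha)$. Solving for the decay times and applying Eq. (13) yields

$$
\frac{T_{2,\mathrm{SQ}}}{T_{2,\mathrm{DQ}}}=2^{p/2},\qquad
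\Gamma_E,\Gamma_B\propto d^{-p},\qquad
\frac{\Gamma_E}{\Gamma_B}=2^{2-p/2}-1,\qquad
T_2\propto N^{1-p/4}. \tag{14}
$$

For $1/f$ noise, spins alone produce equal apparent electric and magnetic rates, both proportional to $d^{-2}$. This is the pattern that Ref. 7 attributes to charges. Table I compares Eq. (14) with that study, using only the reported magnetic depth exponent as input.

**TABLE I.** Spin-only model and the measurements of Ref. 7. Paired entries refer to two different NV centers.

| Quantity | UHV, model | UHV, reported | Air, model | Air, reported |
|---|---|---|---|---|
| Depth exponent of $\Gamma_B$ | input | $2.13\pm0.21$ | input | $1.67\pm0.19$ |
| Depth exponent of $\Gamma_E$ | $2.13\pm0.21$ | $2.19\pm0.27$ | $1.67\pm0.19$ | $1.63\pm0.14$ |
| $\Gamma_E/\Gamma_B$ | $0.91\pm0.14$ | slightly below 1 | $1.24\pm0.15$ | above 1 |
| Exponent of $T_2(N)$ | $0.47\pm0.05$ | 0.44, 0.36 | $0.58\pm0.05$ | 0.52, 0.55 |
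| Spectral exponent $\alpha$ | $0.88\pm0.19$ | 0.65, 1.54 | $1.40\pm0.27$ | 0.88, 0.98 |

The model reproduces the depth exponents and the rate ratios used to assign mechanisms. It matches the individual spectral exponents less well, and its predicted echo shape has not been tested against the raw data. The comparison therefore does not show that electric noise is absent. It shows that those exponents and ratios do not establish its presence.

Result 2 provides a direct test. At $t=T_2$, equal electric and magnetic rates imply $C_E\approx0.6$, whereas the spin-only surface has $C_E=1$.

## IV. CONCLUSION

We have shown that the relaxation measurements available in the UHV cluster tool place sharp limits on dephasing by electric fields and charge motion. Combined with independently switched electric and magnetic filters, these limits give a separation of noise channels whose systematic error is bounded by measured quantities. With the published rates, they exclude the Biot–Savart field of reversibly hopping charges as the leading source of dephasing by nearly three orders of magnitude.

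The improvement concerns what the instrument can determine; its vacuum and optical performance are unchanged. The bounds are averages over centers, they assume detailed balance, and the new sequences have not been tested experimentally. Applying them before and after in situ annealing would show how adsorbate removal changes each channel.

## DATA AVAILABILITY STATEMENT

No experimental or simulated data were generated. All numerical values follow from the displayed formulas and the cited measurements.

## APPENDIX A: SPECTRA AND FILTER INEQUALITIES

We take the Markov process to be irreducible. Mixtures of such processes, for example over a total charge frozen during each shot, obey the same spectral inequalities by linearity.

Let $(Lf)(x)=\sum_{x'}k(x,x')[f(x')-f(x)]$. By Eq. (1), $L$ is self-adjoint for the inner product $(f,g)=\sum_xP(x)f(x)g(x)$. Its nonzero eigenvalues are $-\lambda_m<0$, and $f_m$ denotes the component of $f$ along the corresponding normalized eigenvector. Spectra are two-sided Fourier transforms of autocovariances.

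**State variables.** A real function $f(x)$ has autocovariance $\sum_mf_m^2\exp(-\lambda_m|s|)$, so

$$
S_f(\nu)=\sum_m\frac{2\lambda_mf_m^2}{\lambda_m^2+\nu^2}. \tag{A1}
$$

**Currents.** Let $j(s)$ be a train of impulses with real antisymmetric weights $a(x,x')$. Its mean vanishes by Eq. (1). Define

$$
g(x)=\sum_{x'}k(x,x')a(x,x'),\qquad D=\sum_{x,x'}P(x)k(x,x')a(x,x')^2 .
$$

Detailed balance and antisymmetry give

$$
\sum_xP(x)k(x,x')a(x,x')=-P(x')g(x'). \tag{A2}
$$

At time $s$ after a jump into $x'$, the expected current is $(e^{sL}g)(x')$. Including the correlation of each impulse with itself gives

$$
\langle j(s)j(0)\rangle=D\,\delta(s)-(g,e^{|s|L}g).
$$

Hence

$$
S_j(\nu)=D-\sum_m\frac{2\lambda_mg_m^2}{\lambda_m^2+\nu^2}
=S_j(0)+\sum_m\frac{2g_m^2}{\lambda_m}\,\frac{\nu^2}{\lambda_m^2+\nu^2}. \tag{A3}
$$

Here $S_j(0)\ge0$ because $S_j$ is a continuous power spectrum.

For $s>0$ we have $\langle j(s)f(0)\rangle=(f,e^{sL}g)$, while Eq. (A2) gives $\langle f(s)j(0)\rangle=-(g,e^{sL}f)$. These terms cancel, so

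$$
S_{j+f}=S_j+S_f. \tag{A4}
$$

**Filter inequalities.** Let $h$ be nonnegative, nondecreasing, and concave on $[0,\infty)$. For a random variable $w\ge0$ with mean $w_1$, and any $w_0>0$,

$$
\mathbb E\,h(w)\le h(w_1)\le h(w_0)\max\{1,w_1/w_0\}. \tag{A5}
$$

The first step is Jensen's inequality. The second follows from monotonicity if $w_1\le w_0$, and otherwise from concavity and $h(0)\ge0$.

Equation (A3) is such a function of $w=\nu^2$, and Eq. (A1) is such a function of $w=\nu^{-2}$. Our filters have zero integral, so static fields drop out and the mean square of a filtered signal is $\int|\hat y|^2S\,d\nu/2\pi$.

Apply Eq. (A5) with the probability measure $|\hat y|^2d\nu/(2\pi\|y\|^2)$, where $\|\cdot\|$ is the $L^2$ norm. With $Y(s)=\int_{-\infty}^sy$, Parseval's identity gives, for every $\omega>0$,

$$
\Big\langle\Big(\int yj\,ds\Big)^2\Big\rangle\le S_j(\omega)\max\big\{\|y\|^2,\ \|y'\|^2/\omega^2\big\}, \tag{A6}
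$$

$$
\Big\langle\Big(\int yf\,ds\Big)^2\Big\rangle\le S_f(\omega)\max\big\{\|y\|^2,\ \omega^2\|Y\|^2\big\}. \tag{A7}
$$

The unsmoothed filter $y_0$ has $\|y_0\|^2=t$. Its integral is a triangular wave of amplitude $t/2N$ and squared norm $t^3/12N^2$. Convolution with the box increases neither norm, and $y'(s)=[y_0(s+t_p/2)-y_0(s-t_p/2)]/t_p$. Therefore

$$
\|y\|^2\le t,\qquad \|Y\|^2\le\frac{t^3}{12N^2},\qquad \|y'\|^2\le\frac{4t}{t_p^2}\le\omega_{\mathrm{SQ}}^2t. \tag{A8}
$$

## APPENDIX B: PROOF OF RESULT 1

For a vector field, let $S_\parallel$ be the spectrum along $\mathbf n$, and let $S_\perp$ be the sum of the two transverse spectra. The four NV axes satisfy $\tfrac14\sum\mathbf n\mathbf n^{\mathsf T}=\tfrac13\mathbb 1$. For any anisotropy of the noise, it follows that

$$
\overline{S_\parallel}=\tfrac12\,\overline{S_\perp}. \tag{B1}
$$

**Charge motion.** The SQ matrix elements are[5]

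$$
V_\pm=\langle\pm1|H|0\rangle/\hbar=(\gamma_eB_\mp\pm2\pi d'E_\mp)/\sqrt2,
$$

where $B_\pm=B_x\pm iB_y$, $E_\pm=E_x\pm iE_y$, and $d'$ is a third Stark coefficient. A transition with element $V$ and frequency $\omega$ has rate $\int ds\,\exp(i\omega s)\langle V(s)V^*(0)\rangle$.

Interference between the fields could lower an individual rate, so we pair the settings in the average. Reversing the bias exchanges the levels $\pm1$. Reversing the NV polarity is a spatial inversion and changes the sign of the electric coupling. Together, these operations replace $V$ by $V^*$ at the same transition frequency.

The mean rate of such a pair is $S_{\mathrm{Re}V}(\omega)+S_{\mathrm{Im}V}(\omega)$. Each of $\mathrm{Re}\,V$ and $\mathrm{Im}\,V$ is a current plus a state variable. By Eq. (A4), the mean rate is at least $\gamma_e^2S^J_\perp(\omega)/2$. Both SQ frequencies are at least $\omega_{\mathrm{SQ}}$, and Eq. (A3) is nondecreasing in $|\nu|$. Thus

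$$
\overline\Omega\ge\tfrac12\gamma_e^2\,\overline{S_\perp^J}(\omega_{\mathrm{SQ}})=\gamma_e^2\,\overline{S_\parallel^J}(\omega_{\mathrm{SQ}}).
$$

Equations (A6) and (A8) give $\chi_J\le\tfrac12\gamma_e^2\,t\,S_\parallel^J(\omega_{\mathrm{SQ}})$. Averaging proves Eq. (6).

**Electric noise.** The DQ matrix element is $-2\pi d_\perp E_+$.[5] Cross-correlations of state variables are even in time because $L$ is self-adjoint, so the $E_xE_y$ terms cancel in the rate. Therefore

$$
\overline\gamma\ge(2\pi d_\perp)^2\,\overline{S_\perp^E}(\omega_{\mathrm{DQ}})=2(2\pi d_\perp)^2\,\overline{S_\parallel^E}(\omega_{\mathrm{DQ}}).
$$

Equations (A7) and (A8) give

$$
\chi_E\le\tfrac12(2\pi d_\parallel)^2\,t\,S_\parallel^E(\omega_{\mathrm{DQ}})\max\{1,\omega_{\mathrm{DQ}}^2t^2/12N^2\}.
$$

Averaging proves Eq. (7).

**Sharpness.** Take $t_p\ll t/N$ and retain only the field being bounded.

For Eq. (6), use a three-state ring with equal rates and the same impulse on every clockwise jump. Then $g=0$, the spectrum is white, and $\overline{\chi_J}=\overline\Omega\|y\|^2/2$, which approaches the bound.

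For Eq. (7), use a two-state electric fluctuator with relaxation rate $\lambda$. The ratio of its filtered variance to $S_f(\omega)$ tends to $\|y\|^2$ as $\lambda\to\infty$, and to $\omega^2\|Y\|^2$ as $\lambda\to0$. These limits give the two branches of the maximum. ∎

## APPENDIX C: PROOFS OF RESULTS 2 AND 3

By Eq. (1), reversing a surface history about $t/2$ preserves its probability. An $N$-switch filter has parity $\sigma=(-1)^N$ about that time. Reversal multiplies $\phi_M$ and $\phi_E$ by the parities of their filters. By Eq. (2), it multiplies $\phi_J$ by minus the parity of its filter.

**Result 3.** In an ordinary SQ echo, all three phases share one filter. Put $\psi=\phi_M\pm\phi_E$, with the sign set by the transition. Reversal gives $\langle\cos(\psi+\phi_J)\rangle=\langle\cos(\psi-\phi_J)\rangle$, so both equal $\langle\cos\psi\cos\phi_J\rangle$. Hence

$$
\big|\langle\cos(\psi+\phi_J)\rangle-\langle\cos\psi\rangle\big|\le\langle1-\cos\phi_J\rangle\le\chi_J .
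$$

For a DQ echo, replace $\psi$ by $2\phi_M$ and $\phi_J$ by $2\phi_J$, which gives $4\chi_J$. Averaging and using Eq. (6) proves Result 3.

**Result 2.** Applying the same reversal to Eq. (5) gives

$$
W[u,v]=\big\langle\cos\phi_M[u]\,\cos\phi_J[u]\,\cos\phi_E[v]\big\rangle. \tag{C1}
$$

For $c_1,c_2\in[-1,1]$, the inequality $(1-c_1)(1-c_2)\ge0$ implies

$$
0\le1-c_1c_2\le(1-c_1)+(1-c_2). \tag{C2}
$$

Equations (C1), (C2), and (4) give $|W[y,z]-C_M[y]|\le\chi_J[y]+\chi_E[z]$. Averaging and using Result 1 proves Eq. (9).

Next, let $Q=\langle\cos(\phi_M[z]+\phi_J[z])\rangle$. Equation (5) gives

$$
|W[z,y]-C_E[y]|\le1-Q,\qquad |W[z,z]-Q|\le\chi_E[z].
$$

The second inequality implies $1-Q\le1-W[z,z]+\chi_E[z]$. Substituting in the first and averaging proves Eq. (10).

Finally, suppose $\mathbf B_M$ is independent of the other fields. Equation (C1) becomes $W[z,v]=C_M[z]\,G[v]$, where $G[v]=\langle\cos\phi_J[z]\cos\phi_E[v]\rangle$. We have $|G[y]-C_E[y]|\le\chi_J[z]$ and, by Eq. (C2), $|1-G[z]|\le\chi_J[z]+\chi_E[z]$. Since $|C_M|\le1$ and $|C_E|\le1$,

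$$
\big|W[z,y]-W[z,z]C_E[y]\big|\le|G[y]-C_E[y]|+|1-G[z]|\le2\chi_J[z]+\chi_E[z].
$$

Averaging proves Eq. (11). ∎
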